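\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\;}{\hfill$\Box$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\dot{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\operatorname{div}}
\newcommand{\LP}{\dot{\Delta}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}

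\begin{document}
\title{Generic non-existence and a complete well-posedness classification for the stationary Navier--Stokes equations in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent\hrulefill

{\bf Abstract:} Li, Yu and Zhu proved that the solution map of the stationary Navier--Stokes equations in $\R^d$ is discontinuous from $\B^{-2}_{d,q}$ to $\PP\B^0_{d,q}$ when $d\ge4$ and $1\le q<\frac d2$. We show that existence itself fails. For $d\ge3$ and $q<\frac d2$, a generic force in $\B^{-2}_{d,q}$ admits no weak solution in $\B^0_{d,q}$, of any size, on any open set. This is one case of a classification of all pairs of critical spaces $\B^{-3+d/p}_{p,q}$ for the force and $\PP\B^{-1+d/m}_{m,r}$ for the velocity, with $1\le p,q,m,r\le\infty$. For each pair, either the problem is well-posed, or every force has infinitely many arbitrarily small weak solutions, or a generic force is nowhere locally solvable. We determine the three ranges, including all endpoints. In the well-posed range with $r<\infty$, uniqueness holds with no restriction on the size of the solution.

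{\bf Keywords:} Stationary Navier--Stokes equations, Besov spaces, Non-existence, Unconditional uniqueness

{\bf MSC (2020):} 35Q30; 35R25; 35A01; 42B37

\noindent\hrulefill

\section{Introduction}

We study the steady flow of a viscous incompressible fluid in $\R^d$, $d\ge3$, driven by a given force $f$:
\begin{equation}\tag{SNS}
\begin{cases}
-\De u+\D(u\otimes u)+\na\Pi=f,\\
\D u=0.
\end{cases}
\end{equation}
Here $u=(u^{(1)},\dots,u^{(d)})$ is the velocity and $\Pi$ is the pressure. The system is invariant under $(u,f)\mapsto(\lambda u(\lambda\cdot),\lambda^3f(\lambda\cdot))$. The Besov spaces that respect this scaling are
\[
E_{p,q}=\B^{-3+\frac dp}_{p,q}(\R^d)\quad\text{for the force},\qquad
S_{m,r}=\PP\B^{-1+\frac dm}_{m,r}(\R^d)\quad\text{for the velocity},
\]
where $\PP=\mathrm{Id}+\na(-\De)^{-1}\D$. We write $C^\infty_{c,\sigma}(\Omega)$ for the divergence-free test fields in $\Omega$.

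\begin{definition}\label{def}
A divergence-free distribution $u$ is a \emph{weak solution} of {\rm(SNS)} in an open set $\Omega$ if $u|_\Omega\in L^2_\loc(\Omega)$ and
\[
-\int\big(u\cdot\De\phi+u\otimes u:\na\phi\big)\,dx=\langle f,\phi\rangle\qquad\text{for all }\phi\in C^\infty_{c,\sigma}(\Omega).
\]
If $\Omega$ is not mentioned, it is $\R^d$. We call {\rm(SNS)} \emph{well-posed from $E$ to $S$} if there are $\ep,\delta>0$ such that each $f$ with $\|f\|_E<\ep$ has exactly one weak solution $u\in S$ with $\|u\|_S<\delta$, and the map $f\mapsto u$ is continuous.
\end{definition}

\subsection{Known Well/Ill-posedness (WP/IP) results}

Chen \cite{Chen} constructed small solutions in $L^d$. In the Besov scale, the diagonal case $(m,r)=(p,q)$ has received most of the attention.

\begin{theorem}[see \cite{KKS,Tsu}]\label{old1}
Let $d\ge3$. If $p<d$, then {\rm(SNS)} is well-posed from $E_{p,q}$ to $S_{p,q}$ for all $q$. If $p>d$, or if $p=d$ and $q>2$, the solution map is discontinuous at zero.
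\end{theorem}

Tsurumi \cite{Tsu} asked what happens for $p=d$ and $q\le2$. Li, Yu and Zhu found a second threshold, $q=\frac d2$.

\begin{theorem}[see \cite{LYZ}]\label{old2}
Let $d\ge4$ and $1\le q<\frac d2$. There are forces $f_n\to0$ in $\B^{-2}_{d,q}$ with solutions $u_n\in\B^0_{d,q}$ that do not tend to zero in $\B^0_{d,q}$.
\end{theorem}

They also proved well-posedness for $q=2$ and $d=3,4$. For $d=3$, Tan, Tsurumi and Zhang \cite{TTZ} obtained discontinuity for $q<\frac32$ and well-posedness for $\frac32<q\le2$. These ill-posedness results concern particular sequences of forces, each of which has a solution. They do not decide whether every small force has one. Bjorland, Brandolese, Iftimie and Schonbek \cite{BBIS} proved a non-existence result of a different kind, in $L^p(\R^3)$ with $p\le\frac32$, which is caused by slow decay at infinity.

Recent work has turned to uniqueness for $f=0$. Fujii \cite{Fujii} constructed small nonzero steady solutions in $S_{m,r}$ for $m>d$, and for $m=d$, $r>2$. Cheskidov and Hou \cite{CH} did so in all Besov spaces of negative order on the torus. These are \emph{singular} solutions: $u\otimes u$ is defined through a frequency decomposition, and $u$ is not required to lie in $L^2_\loc$. Nonzero steady solutions in $L^2$ were obtained by Luo \cite{Luo} on $\mathbb T^d$, $d\ge4$, and by Zhao \cite{Zhao} for $d=3$. In the other direction, \cite{CH} shows that there is no nonzero mean-free unforced solution in $L^2\cap B^{-1}_{\infty,1}(\mathbb T^d)$.

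\subsection{New Results}

We say that
\begin{itemize}
\item $(p,q)$ is \emph{regular} if $p<d$, or if $p=d$ and $q\le2$;
\item $(m,r)$ is \emph{rigid} if $m<\infty$, or if $m=\infty$ and $r=1$.
\end{itemize}
A property holds for \emph{generic} $f\in E$ if it holds on a countable intersection of dense open subsets of $E$. By Baire's theorem, such forces exist in every ball of $E$.

\begin{theorem}\label{main}
Let $d\ge3$, $1\le p,q,m,r\le\infty$, $E=E_{p,q}$ and $S=S_{m,r}$.
\begin{itemize}
\item[{\rm(WP)}] Suppose that $(p,q)$ is regular, $(m,r)$ is rigid, $m\ge p$ and $r\ge q$. If $p=d$, suppose also that $r\ge\frac d2$. Then {\rm(SNS)} is well-posed from $E$ to $S$. If $r<\infty$, a small force has no other weak solution in the whole of $S$.
\item[{\rm(NU)}] Suppose that $(p,q)$ is regular, $m=\infty$ and $r>1$. Then for every $f\in E$ and every $\delta>0$ there are infinitely many weak solutions with $\|u\|_S<\delta$.
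\item[{\rm(NE)}] In all other cases, for generic $f\in E$, no $u\in S$ is a weak solution in any nonempty open set.
\end{itemize}
\end{theorem}

On the diagonal the case (NU) does not occur, and we obtain a dichotomy.

\begin{corollary}\label{diag}
Let $d\ge3$. Then {\rm(SNS)} is well-posed from $E_{p,q}$ to $S_{p,q}$ if and only if $p<d$, or $p=d$ and $\frac d2\le q\le2$. Otherwise a generic force in $E_{p,q}$ has no weak solution in $S_{p,q}$, even locally.
\end{corollary}

The same argument turns the discontinuity in Theorem \ref{old2} into norm inflation. It occurs near every small force, with a stronger norm on the force and a weaker norm on the solution.

\begin{theorem}\label{infl}
Let $d\ge3$ and let $f$ be sufficiently small in $\B^{-2}_{d,1}$. There are Schwartz forces $f_n\to f$ in $\B^{-2}_{d,1}$ whose small $L^d$ solutions $u_n$ belong to $\B^0_{d,1}$ and satisfy
\[
\lim_{n\to\infty}\|u_n\|_{\B^{-1}_{\infty,r}}=\infty\qquad\text{for every }1\le r<\tfrac d2.
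\]
\end{theorem}

\begin{remark}
Theorem \ref{old2} follows from Theorem \ref{infl} with $f=0$, since $\B^0_{d,1}\hookrightarrow\B^0_{d,q}\hookrightarrow\B^{-1}_{\infty,q}$. Table \ref{tab} displays Theorem \ref{main}. The obstruction in {\rm(NE)} is local, so it cannot be removed by changing the domain or the boundary conditions.
\end{remark}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}\hline
Force space $E_{p,q}$&Solution space $S_{m,r}$&Result\\\hline
$p<d$&$p\le m<\infty$, $r\ge q$&well-posed\\\hline
$p<d$, $q=1$&$m=\infty$, $r=1$&well-posed\\\hline
$p=d$, $q\le2$&$d\le m<\infty$, $r\ge\max\{q,d/2\}$&well-posed\\\hline
regular&$m=\infty$, $r>1$&non-uniqueness for every force\\\hline
regular&all remaining pairs&generic non-existence\\\hline
not regular&all pairs&generic non-existence\\\hline
\end{tabular}
\caption{The classification for $d\ge3$}\label{tab}
\end{table}

\begin{remark}
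If $(m,r)$ is regular, then $S_{m,r}\subset L^2_\loc$, so singular solutions and weak solutions are the same. This includes the whole range of Tsurumi's question. For other pairs $(m,r)$, Theorem \ref{main} makes no assertion about singular solutions. It does show that the small nonzero solutions of \cite{Fujii} with $m<\infty$ are not weak solutions in the sense of Definition \ref{def}. In case {\rm(WP)} we make no claim about large forces.
\end{remark}

\subsection{Main Ideas}

Put $g=(-\De)^{-1}\PP f$. The proofs of discontinuity cited above expand the small solution in powers of $g$. No such expansion is available for a large solution, or for one defined only on a small ball. We use instead a local representation formula, free of the pressure, which holds for every weak solution at every scale. Choosing the scale point by point, in the manner of Hedberg \cite{Hed}, gives an $\ep$-regularity estimate in terms of negative Besov norms (Proposition \ref{eps}).

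With this estimate, solvability near a point forces an explicit sequence of quadratic functionals of $g$ to lie in $\ell^r$, up to a cubic error (Proposition \ref{nec}). A generic force violates this condition. For $p=d$ we see this with a single high frequency whose amplitude contains many scales. That choice comes from \cite{LYZ}, although here the amplitude concentrates at one point.

Uniqueness follows from the $\ep$-regularity estimate and a local energy inequality on large balls. For (NU) we use convex integration, with building blocks whose profile is a truncated planar dipole. Such logarithmic profiles were introduced by Zhao \cite{Zhao}. We need in addition that the blocks are small in $\B^{-1}_{\infty,r}$ for $r>1$, and that the scheme can start from an arbitrary critical force.

\section{Preliminaries}

We use the Littlewood--Paley decomposition of \cite{BCD}. Thus $\chi$ is a smooth, radial, radially nonincreasing function, equal to $1$ for $|\xi|\le\frac34$ and to $0$ for $|\xi|\ge\frac43$, and
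\[
\varphi(\xi)=\chi(\xi/2)-\chi(\xi),\qquad\LP_k=\varphi(2^{-k}D),\qquad\widetilde\De_k=\LP_{k-1}+\LP_k+\LP_{k+1}.
\]
The space $\B^\tau_{p,q}$ consists of the $h\in\mathcal S'$ such that $\|\chi(2^{-k}D)h\|_{L^\infty}\to0$ as $k\to-\infty$ and
\[
\|h\|_{\B^\tau_{p,q}}=\big\|\big(2^{k\tau}\|\LP_kh\|_{L^p}\big)_{k\in\Z}\big\|_{\ell^q}<\infty.
\]
It is a Banach space for $\tau<d/p$. We write $B_R=B(0,R)$. For a matrix field $F$ we put $(\D F)^{(i)}=\sum_k\pa_kF^{(k,i)}$ and $F:\na\phi=\sum_{k,i}F^{(k,i)}\pa_k\phi^{(i)}$. Also $(u\otimes v)^{(k,i)}=u^{(k)}v^{(i)}$ and $u\odot v=u\otimes v+v\otimes u$.

\begin{remark}\label{facts}
The following known facts will be used.
\begin{itemize}
\item $S_{p,q}\hookrightarrow S_{m,r}$ for $p\le m$ and $q\le r$, and $\B^0_{d,2}\hookrightarrow L^d$. The map $f\mapsto g=(-\De)^{-1}\PP f$ is bounded from $E_{p,q}$ to $S_{p,q}$, and $\langle f,\phi\rangle=-\langle g,\De\phi\rangle$ for $\phi\in C^\infty_{c,\sigma}$. The set $\mathcal S_0$ of Schwartz fields with compact spectrum in $\R^d\setminus\{0\}$ is dense in $E_{p,q}$ for $p,q<\infty$. See \cite[Chapter 2]{BCD}.
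\item Jawerth's embedding \cite{Jaw} gives $L^{d/2}\hookrightarrow\B^{-1}_{d,d/2}$.
\item For $1\le p<d$ and $1\le q\le\infty$ we have the product law (see \cite{KKS})
\begin{equation}\label{prod}
\|u\otimes v\|_{\B^{-2+d/p}_{p,q}}\le C\|u\|_{S_{p,q}}\|v\|_{S_{p,q}}.
\end{equation}
\end{itemize}
\end{remark}

Throughout, $g$ denotes $(-\De)^{-1}\PP f$, and $s$ is a fixed exponent with
\[
\frac{4d}{d+2}<s<\min\{d,4\}.
\]
In particular $s>2$. Given a centre $x_0$ and $j\in\Z$, we set $h^{[j]}(x)=2^{-j}h(x_0+2^{-j}x)$. This rescaling preserves the norm of $S_{m,r}$. Define
\[
a_j(h,x_0)=\|h^{[j]}\|_{L^s(B_4)},\qquad\bar a_j(h)=\sup_{x_0}a_j(h,x_0),\qquad
b_j(h)=\sum_{k\in\Z}2^{-|j-k|}\,2^{-k}\|\LP_kh\|_{L^\infty}.
\]
Then $b_k(h^{[j]})=b_{k+j}(h)$, and for $\phi\in C_c^\infty$,
\begin{equation}\label{bj}
b_{j+1}(h)\le2b_j(h),\qquad\|(b_j(h))_j\|_{\ell^r}\le3\|h\|_{\B^{-1}_{\infty,r}},\qquad|\langle h^{[j]},\phi\rangle|\le C_\phi\,b_j(h).
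\end{equation}
The last bound follows from $\|\widetilde\De_k\phi\|_{L^1}\le C_\phi\min\{1,4^{-k}\}$.

Let $\|h\|_\M=\sup_j\bar a_j(h)$. This is equivalent to the Morrey norm $\sup_{x,R}R^{1-d/s}\|h\|_{L^s(B(x,R))}$. Since $2<s<d$, the Fefferman--Phong inequality \cite{Fef,CF} states that
\begin{equation}\label{FP}
\|hz\|_{L^2}\le C\|h\|_\M\|\na z\|_{L^2},\qquad z\in H^1(\R^d).
\end{equation}

\begin{lemma}\label{morrey}
Let $X=L^d$, or let $X=S_{p,q}$ with $(p,q)$ regular. Then $X\hookrightarrow\M$. If $X=L^d$ or $q<\infty$, then $\bar a_j(h)\to0$ as $|j|\to\infty$ for each $h\in X$. If $p<d$, bounded subsets of $S_{p,\infty}$ are precompact in $L^2_\loc$.
\end{lemma}
\begin{proof}
For $L^d$, and hence for $p=d$, use H\"older's inequality and the density of $C_c^\infty$ in $L^d$. For $p<d$ we may assume $p\ge s$ by embedding. With $\kappa=\min\{1,\frac dp-1\}>0$, Bernstein's inequality gives
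\[
a_j(h,x_0)\le C\sum_{k\le0}\|\LP_kh^{[j]}\|_{L^\infty}+C\sum_{k>0}\|\LP_kh^{[j]}\|_{L^p}\le C\sum_k2^{-\kappa|k-j|}2^{k(\frac dp-1)}\|\LP_kh\|_{L^p}.
\]
This proves the first two claims. On a bounded subset of $S_{p,\infty}$ the tails $\sum_{k>J}\LP_kh$ are uniformly small in $L^p$, so the last claim follows from Ascoli's theorem.
\end{proof}

Next we derive the local representation formula. Let $\Gamma$ be the fundamental solution of $\De^2$, that is, $c_d|x|^{4-d}$ for $d\ne4$ and $c_4\log|x|$ for $d=4$. Let $\zeta\in C_c^\infty(B_1)$ equal $1$ near the origin. Then $\rho=\delta_0-\De^2(\zeta\Gamma)$ belongs to $C_c^\infty(B_1)$ and $\int\rho=1$. With $\Gamma_j=2^{j(d-4)}(\zeta\Gamma)(2^j\cdot)$, put
\[
P_jh=2^{jd}\rho(2^j\cdot)*h,\qquad K_jF=(\De-\na\D)\D(\Gamma_j*F),\qquad I_jh=2^j\big(|x|^{1-d}\mathbf 1_{|x|<2^{-j}}\big)*h.
\]
The kernels of $I_j$ are radially decreasing and all have the same integral. So $I_j$ is bounded on $L^1$ uniformly in $j$, and $|I_jh|\le C\mathsf Mh$, where $\mathsf M$ is the Hardy--Littlewood maximal operator. By \eqref{bj} and the size of $\na^3\Gamma$,
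\begin{equation}\label{PK}
\|P_jh\|_{L^\infty}\le C2^jb_j(h),\qquad|K_jF|\le C2^{-j}I_j|F|.
\end{equation}
We need three more properties.
\begin{itemize}
\item[(K1)] $K_0:L^{s/2}(B_2)\to L^2(B_1)$ is compact. Indeed, define $\tau$ by $\frac1\tau=\frac32-\frac2s$. The choice of $s$ gives $1<\tau<\frac d{d-1}$, so the kernel is in $L^\tau$. Now approximate it by smooth kernels and apply Young's inequality.
\item[(K2)] $K_0$ maps $H^{-1}$ to $L^2$ and $L^2$ to $H^1$. Indeed, $\widehat{\zeta\Gamma}$ is bounded and equals $(1-\widehat\rho)|\xi|^{-4}$.
\item[(K3)] The kernel of $K_{j-1}-K_j$ is bounded. Indeed, $\na^3\Gamma$ is homogeneous of degree $1-d$, so the two kernels agree near the origin.
\end{itemize}

\begin{lemma}\label{rep}
Let $w,F\in L^1_\loc(\Omega)$ satisfy $\D w=0$ and $\int(w\cdot\De\phi+F:\na\phi)=0$ for all $\phi\in C^\infty_{c,\sigma}(\Omega)$. Then $w=P_jw+K_jF$ almost everywhere on $\{x:\operatorname{dist}(x,\Omega^c)>2^{-j}\}$.
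\end{lemma}
\begin{proof}
Testing with $\phi=(\De-\na\D)\psi$, where $\psi\in C_c^\infty(\Omega)$, gives $\De^2w=(\De-\na\D)\D F$ in $\Omega$. Convolve this identity with $\Gamma_j$.
\end{proof}

In particular, if $u$ is a weak solution in $\Omega$ and $g\in L^1_\loc$, then on the same set
\begin{equation}\label{formula}
u=P_ju+(g-P_jg)+K_j(u\otimes u).
\end{equation}

\section{Proof of the Theorems}

\subsection{Local regularity of weak solutions}

In this subsection $f\in E_{p,q}$ with $(p,q)$ regular, so that $g\in\M$.

\begin{lemma}\label{gain}
For $m<\infty$ there is $\sigma=\sigma(m)\in(2,s]$ such that every $u\in S_{m,\infty}$ which is a weak solution in $\Omega$ belongs to $L^\sigma_\loc(\Omega)$.
\end{lemma}
\begin{proof}
We may assume $m>d$. Then
\[
\|P_ju\|_{L^m}\le C\sum_k\min\{1,4^{j-k}\}\|\LP_ku\|_{L^m}\le C2^{j(1-\frac dm)}.
\]
On a compact set $Q\subset\Omega$ and for large $j$, we have $\|g-P_jg\|_{L^s(Q)}\le C$ and $\|K_j(u\otimes u)\|_{L^1(Q)}\le C2^{-j}$. Given a large $\lambda$, choose $2^j\approx\lambda^{1+1/m}$. By \eqref{formula} and Chebyshev's inequality,
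\[
|\{x\in Q:|u|>3\lambda\}|\le C\big(2^{j(m-d)}\lambda^{-m}+\lambda^{-s}+2^{-j}\lambda^{-1}\big)\le C\big(\lambda^{1-d-\frac dm}+\lambda^{-s}+\lambda^{-2-\frac1m}\big).
\]
As $d\ge3$, any $\sigma$ with $2<\sigma<\min\{s,2+\frac1m\}$ works.
\end{proof}

\begin{proposition}\label{eps}
Let $2\le\sigma\le s$. There is $\delta_\sigma>0$ with the following property. Let $u\in\B^{-1}_{\infty,\infty}\cap L^\sigma_\loc(\Omega)$ be a weak solution in an open set $\Omega\supset\overline{B(x_0,2^{2-j})}$. Suppose that
\begin{equation}\label{small}
\sup_{k\ge j}b_k(u)\le\delta_\sigma\quad\text{if }\sigma>2,\qquad\sum_{k\ge j}b_k(u)\le\delta_\sigma\quad\text{if }\sigma=2.
\end{equation}
Then, with $C$ depending only on $d$ and $s$,
\begin{equation}\label{epsest}
\|u^{[j]}\|_{L^s(B_2)}\le C\big(b_j(u)+a_j(g,x_0)\big).
\end{equation}
\end{proposition}
\begin{proof}
By scaling, assume $j=0$ and $x_0=0$. Write
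\[
b_k=b_k(u),\quad\omega=(1-|x|/4)_+,\quad U=|u|^2\mathbf 1_{B_4},\quad g^*=\mathsf M(g\mathbf 1_{B_4}).
\]
For $x\in B_4$ let $k_0\ge0$ be the least integer with $2^{-k_0}\le\omega(x)$. If $k\ge k_0$, then $\omega\ge\frac34\omega(x)$ on $B(x,2^{-k})$. By \eqref{formula} and \eqref{PK}, for almost every $x\in B_4$ and all $k\ge k_0$,
\begin{equation}\label{pt}
|u(x)|\le C_0\big(2^kb_k+g^*(x)+2^{-k}I_kU(x)\big).
\end{equation}
Put $t_k=2C_02^kb_k$, so that $t_{k+1}\le4t_k$. There are three possibilities.
\begin{itemize}
\item $|u(x)|\le t_{k_0}$. Then $|u(x)|\le4^{k_0}t_0\le C\omega(x)^{-2}b_0$.
\item $t_k<|u(x)|\le t_{k+1}$ for some $k\ge k_0$. Then \eqref{pt} gives $|u|\le2C_0(g^*+2^{-k}I_kU)$ at $x$. Multiply by $|u|$ and use $|u|\le4t_k$ in the last term. This gives $|u|^2\le C(g^*)^2+Cb_kI_kU$ at $x$.
\item $|u(x)|>t_k$ for all $k\ge k_0$. Letting $k\to\infty$ in \eqref{pt} gives $|u(x)|\le2C_0g^*(x)$ provided $\mathsf MU(x)<\infty$, which holds almost everywhere.
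\end{itemize}
Thus $V=\omega^4U$ satisfies almost everywhere
\[
V\le V_0+TV,\qquad\text{where}\quad V_0=C\big(b_0^2\mathbf 1_{B_4}+(g^*)^2\big),\quad Th=C\sup_{k\ge0}b_kI_kh.
\]
The operator $T$ is monotone and subadditive on nonnegative functions. Its norm is at most $C\sum_{k\ge0}b_k$ on $L^1$, and at most $C_\tau\sup_{k\ge0}b_k$ on $L^\tau$ for $\tau>1$. For small $\delta_\sigma$ it is therefore at most $\frac12$ on both $L^{\sigma/2}$ and $L^{s/2}$. Iteration gives
\[
V\le\sum_{i=0}^{n-1}T^iV_0+T^nV.
\]
Since $V\in L^{\sigma/2}$, the last term tends to zero in $L^{\sigma/2}$. Hence $\|V\|_{L^{s/2}}\le2\|V_0\|_{L^{s/2}}$. Now \eqref{epsest} follows from the maximal theorem and the bound $\omega\ge\frac12$ on $B_2$.
\end{proof}

\begin{remark}\label{use}
Let $(m,r)$ be rigid and let $u\in S_{m,r}$ be a weak solution in $\Omega$. Take $\sigma=\sigma(m)$ if $m<\infty$, and $\sigma=2$ if $(m,r)=(\infty,1)$. Then $u\in L^\sigma_\loc(\Omega)$. By \eqref{bj}, condition \eqref{small} holds for all large $j$ if $r<\infty$, and for all $j$ if $\|u\|_{S_{m,r}}$ is small.
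\end{remark}

\subsection{Construction of forces without solutions}

For real $\eta\in C_c^\infty(\R^d)$ and $n\ge1$, define the divergence-free field
\begin{equation}\label{Wn}
W_n[\eta]=2^{-n}(\pa_2,-\pa_1,0,\dots,0)\big(\eta\sin(2^nx_2)\big)=\eta\cos(2^nx_2)e_1+O(2^{-n}).
\end{equation}
Its norms are computed in Lemma \ref{A1} of the Appendix. We begin with two cases in which the obstruction is linear in $f$. The first uses lacunary sums, as in \cite{Tsu}.

\begin{proposition}\label{lin}
{\rm(i)} If $(p,q)$ is not regular, a generic $f\in E_{p,q}$ has no weak solution in any nonempty open set.

{\rm(ii)} If $m<p\le d$, then for generic $f\in E_{p,q}$ no $u\in S_{m,\infty}$ is a weak solution in any nonempty open set.
\end{proposition}
\begin{proof}
It suffices to treat one ball $B$ with rational centre and radius. Fix $0\ne\eta\in C_c^\infty(B)$ and let $W_n=W_n[\eta]$. We shall find linear functionals on $E_{p,q}$ whose norms tend to infinity, and which remain bounded at each force that has a solution of the stated kind in $B$. By the Banach--Steinhaus theorem, these forces then form a meagre set.

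(i) Let $\phi_N=\sum_{n=1}^N4^{-n}W_n$ and $\ell_N(f)=N^{-1/2}\langle f,\phi_N\rangle$. We have $\|\na\phi_N\|_{L^\infty}\le C$, and Lemma \ref{A1} gives $\|\De\phi_N\|_{L^2}\le CN^{1/2}$. So $\ell_N(f)$ is bounded if $f$ has a weak solution in $B$. Now take $F_N=-\De\sum_{n=1}^NW_n$. Lemma \ref{A1} gives $\ell_N(F_N)\ge cN^{1/2}$ for large $N$. It also gives $\|F_N\|_{E_{p,q}}\le C$ if $p>d$, and $\|F_N\|_{E_{d,q}}\le CN^{1/q}$. As $q>2$ in the latter case, $\|\ell_N\|\to\infty$.

(ii) Let $\ell_n(f)=2^{n(d/m-3)}\langle f,W_n\rangle$. If $u\in S_{m,\infty}$, then $-\De u+\D(u\otimes u)\in E_{m,\infty}$ by \eqref{prod}. So if $u$ is a weak solution in $B$, duality and Lemma \ref{A1} give
\[
|\langle f,W_n\rangle|\le C\|W_n\|_{\B^{3-d/m}_{m',1}}\le C2^{n(3-d/m)}.
\]
On the other hand, $\ell_n(-\De W_n)\ge c2^{n(d/m-1)}$ for large $n$, while $\|\De W_n\|_{E_{p,q}}\le C2^{n(d/p-1)}$. As $m<p$, we get $\|\ell_n\|\to\infty$.
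\end{proof}

For the next two propositions, $(p,q)$ is regular and $1\le r<\infty$. We call $f\in E_{p,q}$ \emph{$r$-solvable at $x_0$} if some $u\in S_{\infty,r}$ is a weak solution in a neighbourhood $\Omega$ of $x_0$, and either $r=1$ or $u\in L^\sigma_\loc(\Omega)$ for some $\sigma>2$. For such $u$, \eqref{epsest} holds for all large $j$.

Let $\mathcal A=\{\frac12<|x|<1\}$. Fix $\phi\in C^\infty_{c,\sigma}(\mathcal A)$ with $\pa_1\phi^{(1)}\not\equiv0$, and a real $\psi\in C_c^\infty(\mathcal A)$ with $c_*=\int\psi^2\pa_1\phi^{(1)}\ne0$. Define
\[
\widetilde g_j=g^{[j]}-P_0g^{[j]},\qquad Q_j(g)=\int g^{[j]}\cdot\De\phi-\int\widetilde g_j\otimes\widetilde g_j:\na\phi.
\]
The following necessary condition involves only the force.

\begin{proposition}\label{nec}
If $f$ is $r$-solvable at $x_0$, then for every sufficiently large integer $L$,
\begin{equation}\label{cond}
\Sigma_L(f):=\sum_{j\ge0}\big(|Q_j(g)|-L\,a_j(g,x_0)^3\big)_+^r\le L.
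\end{equation}
If moreover $p<d$, then $\int g^{[j]}\cdot\De\phi\to0$ as $j\to\infty$.
\end{proposition}
\begin{proof}
Write $a_j=a_j(g,x_0)$ and $b_j=b_j(u)$. Both sequences are bounded, and the constants below may depend on their bounds. For large $j$, the rescaled equation and \eqref{formula} give
\begin{align}
\int g^{[j]}\cdot\De\phi&=\int u^{[j]}\cdot\De\phi+\int u^{[j]}\otimes u^{[j]}:\na\phi,\label{n1}\\
u^{[j]}&=P_0u^{[j]}+\widetilde g_j+K_0(u^{[j]}\otimes u^{[j]})\quad\text{in }B_1.\label{n2}
\end{align}
By \eqref{n2}, \eqref{PK}, (K1) and \eqref{epsest},
\[
\|u^{[j]}-\widetilde g_j\|_{L^2(B_1)}\le Cb_j+C(b_j+a_j)^2\le C(b_j+a_j^2).
\]
Also $\|\widetilde g_j\|_{L^2(B_1)}\le Ca_j$. Inserting these bounds and \eqref{bj} into \eqref{n1}, we find
\[
|Q_j(g)|\le Cb_j+C(b_j+a_j^2)(a_j+b_j+a_j^2)\le C(b_j+a_j^3).
\]
Since $(b_j)\in\ell^r$, the sum $\Sigma_L(f)$ is finite for large $L$. It is nonincreasing in $L$, and \eqref{cond} follows.

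Let $p<d$. Then $P_0u^{[j]}\to0$ uniformly, and the other two terms in \eqref{n2} are precompact in $L^2(B_1)$ by Lemma \ref{morrey} and (K1). Since $u^{[j]}\to0$ in distributions by \eqref{bj}, we get $u^{[j]}\to0$ in $L^2(B_1)$. The last claim now follows from \eqref{n1}.
\end{proof}

\begin{proposition}\label{gen}
Suppose that $r<q$, or that $p=d$ and $r<\frac d2$. Then a generic $f\in E_{p,q}$ is not $r$-solvable at any point.
\end{proposition}
\begin{proof}
The set of points at which $f$ is $r$-solvable is open. So it suffices to treat one rational point, which we translate to $x_0=0$.

If $q=\infty$, then $p<d$. The forces with $\int g^{[j]}\cdot\De\phi\to0$ form a closed linear subspace of $E_{p,\infty}$. For $\alpha=(\alpha_k)_{k\ge0}$ put $h_\alpha=\sum_k\alpha_k2^k(\De\phi)(2^k\cdot)$. This field is divergence-free. The bound $2^{i(d/p-1)}\|\LP_i\De\phi\|_{L^p}\le C2^{-|i|}$ and the disjointness of the supports give, for all $p,q$ and $j\ge0$,
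\begin{equation}\label{atoms}
\|h_\alpha\|_{S_{p,q}}\le C\|\alpha\|_{\ell^q},\qquad\int h_\alpha^{[j]}\cdot\De\phi=\alpha_j\|\De\phi\|_{L^2}^2.
\end{equation}
Taking $\alpha_k\equiv1$ and $f=-\De h_\alpha$ shows that the subspace is proper, hence nowhere dense. Proposition \ref{nec} settles this case.

Now let $q<\infty$. By Lemma \ref{morrey}, each term of $\Sigma_L$ is continuous in $f$, so $\{\Sigma_L>L\}$ is open. By Proposition \ref{nec} it suffices to prove that this set is dense for each $L$. Fix $L$, $f_0\in\mathcal S_0$ and $\ep>0$. The field $g_0=(-\De)^{-1}\PP f_0$ is bounded, so $|g_0^{[j]}|\le C2^{-j}$. We look for $f=f_0-\De h$ with $\D h=0$ and $\|h\|_{S_{p,q}}\le C\ep$. Then $g=g_0+h$. We use only the indices $N<j\le2N$, where $N$ is large.

{\bf The case $r<q$.} Let $t=\ep N^{-1/q}$ and $h=h_\alpha$ with $\alpha_k=t\mathbf 1_{N<k\le2N}$. Then $\|h\|_{S_{p,q}}\le C\ep$ by \eqref{atoms}. Since $|h(x)|\le Ct/|x|$, $s<d$ and $2^{-N}=o(t^2)$, we have $a_j(g,0)\le Ct$. Therefore
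\[
|Q_j(g)|-La_j(g,0)^3\ge t\|\De\phi\|_{L^2}^2-Ct^2-CLt^3\ge ct.
\]
So $\Sigma_L(f)\ge c\ep^rN^{1-r/q}>L$ for large $N$.

{\bf The case $p=d$, $r<\frac d2$.} Let $t=\ep N^{-1/d}$ and
\[
\eta=t\sum_{N<k\le2N}2^k\psi(2^k\cdot),\qquad h=W_n[\eta].
\]
The summands have disjoint supports, so $\|\eta\|_{L^d}=\ep\|\psi\|_{L^d}$. By Lemma \ref{A1}, $\|h\|_{\B^0_{d,1}}\le C\ep$ for large $n$, with $C$ independent of $N$. Fix $N$ and let $n\to\infty$. By \eqref{Wn}, $P_0h^{[j]}\to0$ uniformly, and weakly in $L^2$,
\[
h^{[j]}\rightharpoonup0,\qquad h^{[j]}\otimes h^{[j]}\rightharpoonup\tfrac12(\eta^{[j]})^2e_1\otimes e_1.
\]
Moreover $\eta^{[j]}=t\psi$ on $\mathcal A$, and $|\eta(x)|\le Ct/|x|$. Hence
\[
\lim_{n\to\infty}Q_j(g)=Q_j(g_0)-\tfrac12c_*t^2,\qquad\limsup_{n\to\infty}a_j(g,0)\le C(t+2^{-N}),
\]
where $|Q_j(g_0)|\le C2^{-N}$. Choosing first $N$ and then $n$ large, we obtain $|Q_j(g)|-La_j(g,0)^3\ge ct^2$ for $N<j\le2N$. So $\Sigma_L(f)\ge c\ep^{2r}N^{1-2r/d}>L$.
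\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case (NE)]
If $(p,q)$ is not regular, apply Proposition \ref{lin}(i). Otherwise $(m,r)$ is rigid, since we are not in case (NU). Since we are not in case (WP), we have $m<p$, or $r<q$, or $p=d$ and $r<\frac d2$. If $m<p$, apply Proposition \ref{lin}(ii). In the other two situations $r<\infty$. By Lemma \ref{gain}, a weak solution $u\in S$ in $\Omega$ makes $f$ $r$-solvable at each point of $\Omega$. Proposition \ref{gen} excludes this for generic $f$.
\end{proof}

\subsection{Existence and unconditional uniqueness}

\begin{proposition}\label{uniq}
Let $(p,q)$ be regular, let $(m,r)$ be rigid, and put $S=S_{m,r}$. There is $\ep_0>0$ with the following property. Let $u,v\in S$ be weak solutions with the same force $f\in E_{p,q}$, and let $\|g\|_\M+\|v\|_\M\le\ep_0$. Assume that one of the following holds:
\begin{itemize}
\item[{\rm(a)}] $r<\infty$, and $\bar a_j(v)\to0$ as $j\to-\infty$;
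\item[{\rm(b)}] $\|u\|_S+\|v\|_S\le\ep_0$.
\end{itemize}
Then $u=v$.
\end{proposition}
\begin{proof}
The difference $w=u-v$ satisfies the hypothesis of Lemma \ref{rep} in $\R^d$ with $F=u\otimes w+w\otimes v$. The subscript $\uloc$ denotes the supremum of a norm over all unit balls.

{\bf Step 1: $w\in H^1_\uloc$.} By Proposition \ref{eps}, Remark \ref{use} and a covering argument, $\bar a_j(u)\le C\ep_0$ for all large $j$. After rescaling we may assume this for all $j\ge0$. Since $s<d$, it follows that $\|(|u|+|v|)\mathbf 1_B\|_\M\le C\ep_0$ for every ball $B$ of radius $4$. By \eqref{FP} and duality, multiplication by $u\mathbf 1_B$ or $v\mathbf 1_B$ has norm at most $C\ep_0$ from $H^1$ to $L^2$, and from $L^2$ to $H^{-1}$. The kernel of $K_0$ is supported in $B_1$. So by (K2) the operator
\[
\mathcal Lz=K_0(u\otimes z+z\otimes v)
\]
has norm at most $C\ep_0\le\frac12$ on both $L^2_\uloc$ and $H^1_\uloc$. We have $w\in L^2_\uloc$, $P_0w\in H^1_\uloc$ and $w=P_0w+\mathcal Lw$. Hence $w=\sum_{n\ge0}\mathcal L^nP_0w\in H^1_\uloc$.

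{\bf Step 2: a local energy estimate.} We claim that there is an integer $l\ge1$, depending only on an upper bound $\Lambda$ for $1+\|u\|_S$, such that
\begin{equation}\label{cacc}
\sup_{x_0}\|w^{[j]}\|_{L^2(B_1)}\le C\beta_j,\qquad\beta_j:=2^{-j}\|P_{j+l}w\|_{L^\infty},\qquad j\in\Z.
\end{equation}
The argument uses only the norms $\|u\|_S$ and $\|v\|_\M$, and the facts that $w\in H^1_\uloc$ and $u\mathbf 1_B\in\M$ for every ball $B$. All of these are invariant under rescaling, and $\beta_j=\|P_lw^{[j]}\|_{L^\infty}$. So it suffices to treat $j=0$. Put $\tau=\frac{2d}{d-1}$, which is less than $\frac{2d}{d-2}$, and
\[
Y_0=\|w\|_{L^\tau_\uloc}<\infty,\qquad Y_1=\|\na w\|_{L^2_\uloc}<\infty.
\]
We estimate $\na w$ on a unit ball, which we translate to $B_1$.

As in Seregin's Liouville theorem \cite{Ser}, we write the drift as the divergence of a skew-symmetric matrix. Let
\[
\Psi_k^{(i,i')}=\De^{-1}\LP_k\big(\pa_{i'}u^{(i)}-\pa_iu^{(i')}\big),\qquad\Psi=\sum_{k\ge0}\Psi_k+\sum_{k<0}\big(\Psi_k-\Psi_k(0)\big).
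\]
With $\bar m=\max\{m,2d\}$, rigidity gives $\sum_{k\ge0}\|\Psi_k\|_{L^{\bar m}}\le C\|u\|_S$. Also $\|\na\Psi_k\|_{L^\infty}\le C2^k\|u\|_S$. Hence $\|\Psi\|_{L^{2d}(B_2)}\le C\Lambda$, and $u^{(i)}=\sum_{i'}\pa_{i'}\Psi^{(i,i')}$.

Take $\eta\in C_c^\infty(B_2)$ with $\eta\ge0$ and $\eta=1$ on $B_1$. Since $\int\na\eta\cdot w=0$, Bogovski\u\i's linear operator \cite[Section III.3]{Galdi} gives $z\in W_0^{1,\tau}(B_2)$ with $\D z=\na\eta\cdot w$ and $\|\na z\|_{L^\tau}\le CY_0$. If $w$ is smooth, then $z\in C_c^\infty(B_2)$. The field $y=\eta w-z$ is divergence-free, and
\[
\pa_iy=\eta\,\pa_iw+Z_i,\qquad\|Z_i\|_{L^\tau}\le CY_0.
\]
By \eqref{FP} we have $F\in L^2_\loc$. So we may test the equation with $y$:
\[
\int\na w:\na y=\int u\otimes w:\na y+\int w\otimes v:\na y.
\]
The last integral is at most $C\ep_0(Y_0+Y_1)^2$, by \eqref{FP}. For smooth $w$, integration by parts and skew-symmetry give
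\[
\int u\otimes w:\na y=-\sum_{i,i'}\int\Psi^{(i,i')}\pa_{i'}w\cdot\pa_iy=-\sum_{i,i'}\int\Psi^{(i,i')}\pa_{i'}w\cdot Z_i.
\]
The two outer expressions are continuous in $w\in H^1(B_3)$, by \eqref{FP} and the relation $\frac1{2d}+\frac12+\frac1\tau=1$. By mollification they agree for our $w$, and they are bounded by $C\Lambda Y_0Y_1$. Taking the supremum over unit balls, we get
\[
Y_1^2\le C\Lambda Y_0Y_1+C\ep_0(Y_0+Y_1)^2.
\]
So $Y_1\le C\Lambda Y_0$ if $\ep_0$ is small, independently of $\Lambda$. Finally, $|w-P_lw|\le C2^{-l}I_l|\na w|$, and Young's inequality gives
\[
Y_0\le C\|P_lw\|_{L^\infty}+C2^{-l/2}Y_1\le C\|P_lw\|_{L^\infty}+C2^{-l/2}\Lambda Y_0.
\]
Choosing $l$ with $C2^{-l/2}\Lambda\le\frac12$ proves \eqref{cacc}.

{\bf Step 3: large scales.} By \eqref{PK}, $\beta_j\le C2^lb_{j+l}(w)$, so the sequence $(\beta_j)$ is bounded. By \eqref{cacc},
\[
\gamma_j:=\sup_{x_0}\big(\|u^{[j]}\|_{L^2(B_1)}+\|v^{[j]}\|_{L^2(B_1)}\big)\le C2^lb_{j+l}(w)+C\bar a_j(v).
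\]
Lemma \ref{rep}, applied at the scales $l$ and $l-1$, gives
\[
P_lw^{[j]}=P_{l-1}w^{[j]}+(K_{l-1}-K_l)\big(u^{[j]}\otimes w^{[j]}+w^{[j]}\otimes v^{[j]}\big).
\]
Since $\|P_{l-1}w^{[j]}\|_{L^\infty}=\frac12\beta_{j-1}$, we deduce from (K3) and \eqref{cacc} that
\[
\beta_j\le\tfrac12\beta_{j-1}+C_l\gamma_j\beta_j.
\]
In case (a), $\gamma_j\to0$ as $j\to-\infty$. In case (b) we can take $\Lambda=2$, so $l$ is fixed and $\gamma_j\le C\ep_0$. In both cases $C_l\gamma_j\le\frac14$, and hence $\beta_j\le\frac23\beta_{j-1}$, for all sufficiently negative $j$. As $(\beta_j)$ is bounded, iteration gives $\beta_j=0$ for these $j$. Then $w=0$ by \eqref{cacc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case (WP)]
Let $\mathcal B(u,v)=-(-\De)^{-1}\PP\D(u\otimes v)$. Put $X=S_{p,q}$ if $p<d$, and $X=\PP L^d$ if $p=d$. Then $f\mapsto g$ is bounded from $E$ to $X\cap S$. The form $\mathcal B$ is bounded from $X\times X$ to $X\cap S$. For $p<d$ this follows from \eqref{prod}. For $p=d$ it follows from the embeddings of Sobolev and Jawerth (compare \cite{LYZ,TTZ}), which give
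\[
\|\mathcal B(u,v)\|_{L^d}+\|\mathcal B(u,v)\|_{\B^0_{d,d/2}}\le C\|u\otimes v\|_{L^{d/2}}.
\]
For small $f$, the contraction principle in $X$ gives a solution $v=v(f)$ of $v=g+\mathcal B(v,v)$ with $\|v\|_X\le2\|g\|_X$. It is a weak solution, and it is a Lipschitz function of $f$ with values in $X$. By the equation it is also Lipschitz with values in $S$, and $v(0)=0$.

By Lemma \ref{morrey}, $\|g\|_\M+\|v\|_\M\le C\|f\|_E$. Proposition \ref{uniq}(b) gives uniqueness in a small ball of $S$. If $r<\infty$, then $q<\infty$, so $\bar a_j(v)\to0$ as $j\to-\infty$. Proposition \ref{uniq}(a) then gives uniqueness in all of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infl}]
The map $f\mapsto v(f)$ just constructed is continuous from a small open ball $\mathcal O\subset\B^{-2}_{d,1}$ into $L^d$. Let $1\le r_n\uparrow\frac d2$ with $r_n<\frac d2$. The function $f\mapsto\|v(f)\|_{\B^{-1}_{\infty,r_n}}$ is lower semicontinuous on $\mathcal O$. By Proposition \ref{gen} it is infinite on a dense subset. So the set where it exceeds $n$ is open and dense, and contains some $f_n\in\mathcal S_0$ within distance $1/n$ of the given force. For $u_n=v(f_n)$ and $r\le r_n$ we have $\|u_n\|_{\B^{-1}_{\infty,r}}>n$.

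It remains to check that $u_n\in\B^0_{d,1}$. For $\tau\in\{2,2d\}$, Sobolev's inequality gives $\|\mathcal B(u,v)\|_{L^\tau}\le C\|u\|_{L^d}\|v\|_{L^\tau}$. If $\mathcal O$ is small, the Picard iterates for $f_n$ are therefore bounded in $L^2\cap L^{2d}$. Hence $u_n\otimes u_n\in L^1\cap L^d$, and Bernstein's inequality gives
\[
\|\LP_k\mathcal B(u_n,u_n)\|_{L^d}\le C_n\min\{2^{k(d-2)},2^{-k}\}.
\]
This is summable in $k$, and $(-\De)^{-1}\PP f_n\in\mathcal S_0$.
\end{proof}

\subsection{Construction of infinitely many solutions}

Let $(p,q)$ be regular, $f\in E_{p,q}$ and $S=S_{\infty,r}$. By embedding we may assume $1<r<\infty$. A \emph{subsolution} is a pair $(u,R)$, with $u\in S\cap L^2_\loc$ and $R\in L^1_\loc$ symmetric, such that $-\De u+\D(u\otimes u+R)-f$ vanishes on $C^\infty_{c,\sigma}(\R^d)$. Adding a locally integrable scalar multiple of $\mathrm{Id}$ to $R$ preserves this property.

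\begin{lemma}\label{start}
For every $U\in C^\infty_{c,\sigma}(\R^d)$ and $\ep>0$ there is a subsolution $(u,R)$ with $\|u-U\|_S\le\ep$.
\end{lemma}
\begin{proof}
We have $g\in L^2_\loc$ and $\sup_k\|\LP_kg\|_{L^d}<\infty$. For $k\ge0$ put
\[
h_k=\PP\widetilde\De_k\big(\mathbf 1_{\{|\LP_kg|>2^{3k/4}\}}\LP_kg\big).
\]
The operator $\PP\widetilde\De_k$ fixes $\LP_kg$, and its kernel is bounded in $L^1$ uniformly in $k$. Since $d\ge3$, Chebyshev's inequality gives
\[
\|\LP_kg-h_k\|_{L^\infty}\le C2^{3k/4},\qquad\|h_k\|_{L^1}\le C2^{-3k/2},\qquad\|h_k\|_{L^2}^2\le C2^{-3k/4}.
\]
By Bernstein's inequality, $\|\na h_k\|_{L^1}\le C2^{-k/2}$. So for $J\ge0$ the divergence-free field $h=\sum_{k<J}\LP_kg+\sum_{k\ge J}h_k$ belongs to $W^{1,1}_\loc\cap L^2_\loc$, and $\|g-h\|_{\B^{-1}_{\infty,1}}\le C2^{-J/4}$. For large $J$, take
\[
u=g-h+U,\qquad R=\na(U-h)+\big(\na(U-h)\big)^T-u\otimes u.
\]
Then $-\De u+\D(u\otimes u+R)=-\De g$, as required.
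\end{proof}

\begin{lemma}\label{step}
Let $(u,R)$ be a subsolution, $n\ge1$ and $\ep>0$. There is a subsolution $(u+w,R')$ with
\[
\|w\|_S\le\ep,\qquad\|R'\|_{L^1(B_{n+1})}\le\ep,\qquad\|w\|_{L^2(B_n)}^2\le C\|R\|_{L^1(B_n)}+C\ep,
\]
where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
Replacing $R$ by $R+|R|\mathrm{Id}$, we may assume that $R$ is positive semidefinite. Approximate $R\mathbf 1_{B_{n+1}}$ by a simple function with positive semidefinite values, diagonalize these values, and approximate the square roots of the coefficients in $L^2$. This gives finitely many $\theta_i\in C_c^\infty$ and unit vectors $\xi_i$ with
\begin{equation}\label{decomp}
\Big\|R-\sum_i\theta_i^2\,\xi_i\otimes\xi_i\Big\|_{L^1(B_{n+1})}\le\frac\ep2.
\end{equation}
Let $(w_N,D_N)$ be the fields given by Lemma \ref{A2} for $\theta_1$ and $\xi_1$. Then
\[
\big(u+w_N,\ R-\theta_1^2\,\xi_1\otimes\xi_1-D_N-u\odot w_N\big)
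\]
is a subsolution. The $w_N$ are supported in a fixed compact set, are bounded in $L^2$, and tend to zero in $L^1$. By truncation of $z$, it follows that $\|z\otimes w_N\|_{L^1}\to0$ for every fixed $z\in L^2_\loc$. So the two new error terms tend to zero in $L^1$.

Perform this operation for each $i$ in turn, taking $N$ large each time, and let $w$ be the sum of the added fields. The first two estimates follow. The products of distinct added fields can also be made as small as we like in $L^1$, so
\[
\int_{B_n}|w|^2\le\sum_i\int_{B_n}\theta_i^2+\ep.
\]
Taking the trace in \eqref{decomp} gives the third estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case (NU)]
Fix $U\in C^\infty_{c,\sigma}(\R^d)$ and $\ep>0$, and let $(u_1,R_1)$ be given by Lemma \ref{start}. Obtain $(u_{n+1},R_{n+1})$ from $(u_n,R_n)$ by Lemma \ref{step}, with parameters $n$ and $4^{-n}\ep$. For $n\ge2$,
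\[
\|R_n\|_{L^1(B_n)}+\|u_{n+1}-u_n\|^2_{L^2(B_n)}\le C4^{-n}\ep.
\]
So $u_n$ converges in $S$ and in $L^2_\loc$, and $R_n\to0$ in $L^1_\loc$. The limit $u$ is a weak solution with $\|u-U\|_S\le2\ep$. Thus the closure in $S$ of the set of weak solutions contains $C^\infty_{c,\sigma}(\R^d)$. In particular, every ball of $S$ centred at zero contains infinitely many weak solutions. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Appendix}

This section contains the computations for the two families of oscillating fields used above.

\begin{lemma}\label{A1}
Let $W_n=W_n[\eta]$ be defined by \eqref{Wn}. Let $1\le p,q\le\infty$ and $\tau>\frac dp-d$. Then
\[
\limsup_{n\to\infty}2^{-n\tau}\|W_n\|_{\B^\tau_{p,1}}\le C\|\eta\|_{L^p},\qquad
\Big\|\sum_{n=1}^NW_n\Big\|_{\B^\tau_{p,q}}\le C_\eta\big\|(2^{n\tau})_{1\le n\le N}\big\|_{\ell^q},
\]
where $C$ is independent of $\eta$. Moreover $4^{-n}\|\na W_n\|_{L^2}^2\to\frac12\|\eta\|_{L^2}^2$, $\|\De W_n\|_{L^2}\le C_\eta4^n$, and for $n\ne n'$,
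\[
\Big|\int\na W_n:\na W_{n'}\Big|+\Big|\int\De W_n\cdot\De W_{n'}\Big|\le C_\eta2^{-n-n'}.
\]
\end{lemma}
\begin{proof}
For $|k-n|\le2$ we use $\|\LP_kW_n\|_{L^p}\le C\|\eta\|_{L^p}+C_\eta2^{-n}$. For $|k-n|\ge3$ and $\xi\in\operatorname{supp}\varphi$ we have $|2^k\xi\pm2^ne_2|\ge c2^{\max\{k,n\}}$. Since $\widehat\eta$ is a Schwartz function, each derivative of $\varphi(\xi)\widehat{W_n}(2^k\xi)$ is then $O(2^{-L\max\{k,n\}})$ for every $L$. Inverting the Fourier transform gives
\[
\|\LP_kW_n\|_{L^p}\le C_{\eta,L}\,2^{k(d-\frac dp)}2^{-L\max\{k,n\}}.
\]
As $\tau+d-\frac dp>0$, the sum $\sum_{|k-n|\ge3}2^{k\tau}\|\LP_kW_n\|_{L^p}$ decays faster than any power of $2^{-n}$. Both Besov estimates follow. The $L^2$ norms are computed directly from \eqref{Wn}. For $n\ne n'$, the integrands oscillate with frequencies $|2^n\pm2^{n'}|\ge2^{\max\{n,n'\}-1}$, and we integrate by parts repeatedly in $x_2$.
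\end{proof}

The profile in the next lemma is a periodic version of the truncated dipole of \cite{Zhao}.

\begin{lemma}\label{A2}
Let $1<r<\infty$, let $\theta\in C_c^\infty(\R^d)$ be real, and let $e$ be a unit vector. There are smooth divergence-free fields $w_N$ and smooth symmetric matrix fields $D_N$, all supported in $\operatorname{supp}\theta$, such that
\[
-\De w_N+\D(w_N\otimes w_N)=\D(\theta^2e\otimes e+D_N).
\]
As $N\to\infty$, they satisfy
\[
\|D_N\|_{L^1}+\|w_N\|_{L^1}+\|w_N\|_{\B^{-1}_{\infty,r}}\to0,\qquad\int_B|w_N|^2\to\int_B\theta^2\quad\text{for every ball }B.
\]
\end{lemma}
\begin{proof}
After a rotation, $e=e_3$. Let $Q=\operatorname{supp}\theta$. Constants may depend on $\theta$.

{\bf The profile.} We regard $\Z^2$ as a subset of the $(x_1,x_2)$-plane and put
\[
G_N(x)=\sum_{\nu\in\Z^2\setminus\{0\}}\chi(2^{-N}\nu)|\nu|^{-2}e^{i\nu\cdot x}.
\]
Let $\langle\cdot\rangle$ denote the mean over $\mathbb T^2$. Poisson summation gives $\langle|\De G_N|\rangle\le C$. The Green function of $\mathbb T^2$ belongs to $W^{1,1}$, so also $\langle|\na G_N|\rangle\le C$. Parseval's identity gives $\langle G_N^2\rangle\le C$ and $\kappa_N^2:=\langle(\pa_1G_N)^2\rangle\approx N$. Set
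\[
\lambda=N^{\frac1{2r}},\qquad\Phi(x)=(\kappa_N\lambda)^{-1}G_N(\lambda x).
\]
Then $\|\pa_1\Phi\|_{L^2(Q)}\le C$, and since $r>1$,
\begin{equation}\label{Phi}
\|\De\Phi\|_{L^1(Q)}+\|\na\Phi\|_{L^1(Q)}+\|\Phi\|_{L^2(Q)}\le C\lambda N^{-1/2}\to0.
\end{equation}
The function $(\pa_1\Phi)^2$ has mean one and period $2\pi/\lambda$. Using the Green function again, we write
\begin{equation}\label{H}
(\pa_1\Phi)^2=1+\De H,\qquad H=H(x_1,x_2),\qquad\|H\|_{L^1(Q)}+\|\na H\|_{L^1(Q)}\le C\lambda^{-1}\to0.
\end{equation}
Define the divergence-free field
\[
w_N=e_3\pa_1(\theta\Phi)-e_1\pa_3(\theta\Phi)=\theta\,\pa_1\Phi\,e_3+\Phi\,(e_3\pa_1\theta-e_1\pa_3\theta).
\]
By \eqref{Phi}, $w_N\to0$ in $L^1$ and
\begin{equation}\label{ww}
w_N\otimes w_N-\theta^2(1+\De H)\,e_3\otimes e_3\to0\quad\text{in }L^1.
\end{equation}
Taking the trace and using \eqref{H}, we see that the measures $|w_N|^2dx$, which have bounded mass, converge weakly to $\theta^2dx$. The limit does not charge spheres, so the integrals over balls converge.

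{\bf The stress.} For a scalar function $h$, the symmetric matrix $\mathcal R_ih=e_i\odot\na h-\pa_ih\,\mathrm{Id}$ satisfies $\D\mathcal R_ih=e_i\De h$. Since $\Phi$ and $H$ do not depend on $x_3$,
\begin{align*}
\De w_N&=\D\big[\De(\theta\Phi)\,e_1\odot e_3-2\mathcal R_1(\Phi\,\pa_3\theta)\big],\\
\D(\theta^2\De H\,e_3\otimes e_3)&=\D\big[\mathcal R_3\big(H\pa_3(\theta^2)\big)-\big(2\na(\theta^2)\cdot\na H+H\De(\theta^2)\big)e_3\otimes e_3\big].
\end{align*}
Both brackets are symmetric and supported in $Q$. They tend to zero in $L^1$ by \eqref{Phi} and \eqref{H}. Let $D_N$ be the second bracket, minus the first, plus the left side of \eqref{ww}. Then the required identity holds and $\|D_N\|_{L^1}\to0$.

{\bf The Besov norm.} Bernstein's inequality and Fourier inversion give
\[
2^{-k}\|\LP_kw_N\|_{L^\infty}\le C\|\LP_k(\theta\Phi)\|_{L^\infty}\le\frac{C\,t_k}{\kappa_N\lambda},\qquad
t_k=\int|\widehat\theta(\xi)|\sum_{0<|\nu|\le2^{N+1}}\frac{\varphi\big(2^{-k}(\xi+\lambda\nu)\big)}{|\nu|^2}\,d\xi.
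\]
Summing in $k$ gives $\sum_kt_k\le CN$. For fixed $k$, the terms with $|\nu|\le2|\xi|$ contribute at most $C\log(2+|\xi|)$ to the inner sum. The remaining nonzero terms have $\lambda|\nu|\approx2^k$, and contribute at most $C$. So $t_k\le C$, and $\|(t_k)\|_{\ell^r}\le CN^{1/r}$. We conclude that
\[
\|w_N\|_{\B^{-1}_{\infty,r}}\le C\lambda^{-1}N^{\frac1r-\frac12}=CN^{\frac1{2r}-\frac12}\to0.
\]
\end{proof}

\end{document}
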